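# Quasi-resonances of the Dymnikova regular black hole: existence and a sharp bound on the field mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a massive scalar field around a non-extremal Dymnikova black hole has an exactly undamped quasinormal mode, or quasi-resonance, in every multipole $\ell\ge1$. Such modes had so far been inferred only by extrapolating WKB data. We also prove that in each multipole they are absent above a finite field mass $\mu_{\max}(\ell)$. At large $\ell$ there are at least $(\frac12-o(1))\ell$ of them, and $M\mu_{\max}=(1.365\ldots+o(1))(M/l_{cr})^{1/3}\ell^{5/6}$. The last two statements include the extremal hole. The usual rule, that a quasi-resonance occurs when the potential barrier disappears, gives a mass linear in $\ell$ and therefore fails at large $\ell$ for every nonzero core size $l_{cr}$.

## I. Introduction

Quasinormal modes (QNMs) are the damped proper oscillations of a black hole [1]. For a massive field the damping rate can tend to zero at special values of the mass $\mu$. These *quasi-resonances* were found numerically by Ohashi and Sakagami [2] and by Konoplya and Zhidenko [3]. The weakly damped regime has recently been studied with spectral, recurrence and high-order WKB methods [4–6]. Hod [7] used the leading WKB formula to place the quasi-resonance at the mass where the potential loses its peak, which for Schwarzschild is $M\mu\approx\ell/\sqrt{12}$. There are also backgrounds in which numerical work finds no quasi-resonances [8].

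The Dymnikova metric [9] is a standard model of a regular black hole, and it also arises in Asymptotic Safety [10]. Lütfüoğlu, Rayimbaev, Rahmatov, Shayimov and Davletov [11] computed its massive scalar modes for $\ell\le3$ and $l_{cr}=1.137M$. They saw the damping fall with $\mu$ and suggested that quasi-resonances exist at sufficiently large mass. The WKB method stops working before the damping vanishes, so the question was left open.

Here we treat it analytically and prove three results.

1. For every $\ell$, the quasi-resonant masses are bounded (Theorem 1).
2. For a non-extremal hole, every $\ell\ge1$ has a quasi-resonance (Theorem 2). This covers the multipoles $\ell=1,2,3$ of [11].
3. At large $\ell$ we locate $(\frac12-o(1))\ell$ quasi-resonances (Theorem 3). They attain the bound of Theorem 1, so that

$$
M\mu_{\max}(\ell)=(1.365\ldots+o(1))\left(\frac{M}{l_{cr}}\right)^{1/3}\left(\ell+\tfrac12\right)^{5/6}.\tag{1}
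$$

The mechanism is that a quasi-resonant mode grows exponentially with radius, and so amplifies the tiny difference between the Dymnikova and Schwarzschild metrics far from the hole. The sensitivity of QNMs to distant perturbations is well known [12,13]. The use of a perturbation of fixed sign to control growing modes goes back to Lax and Phillips [14]. Our tools are classical: Green's identity along complex paths [15], Picone's identity [16], and Olver's error bounds [17].

Section II describes the geometry, and Sec. III defines the spectral problem. The theorems are stated and proved in Sec. IV. The Conclusions list what remains open.

## II. The Dymnikova black hole geometry

The line element is $ds^2=-f\,dt^2+dr^2/f+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$. In units $2M=1$,

$$
f(r)=1-\frac{1-e^{-\lambda r^3}}{r},\qquad \lambda=\frac{4M^2}{l_{cr}^2}.
$$

A horizon exists for $l_{cr}\lesssim1.138M$. Put

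$$
\Delta=r^2f,\qquad \Delta_0=r(r-1),\qquad \delta=\Delta-\Delta_0 .
$$

We use only two properties of the metric.

- **(H1)** $f$ is analytic on $[r_h,\infty)$, has a simple or double zero at the event horizon $r_h$, and satisfies $f'>0$ for $r>r_h$.
- **(H2)** $\delta>0$ for $r\ge1$. As $r\to\infty$, $\ln\delta=-\lambda r^p(1+o(1))$ with $p>1$, and $|\delta'|+|\delta''|\le r^C\delta$.

For the Dymnikova metric $\delta=re^{-\lambda r^3}$, so (H2) holds with $p=3$. Moreover $r^2f'=1-(1+3\lambda r^3)e^{-\lambda r^3}$ has exactly one positive zero, which is simple, and this gives (H1). We keep $p$ general, so the results also apply to the noncommutative black hole [18], for which $p=2$.

Note that $r_h<1$, and that $0<1-f<1/r$ for $r\ge1$. The background is fixed throughout, and $c,C$ denote positive constants.

## III. Massive scalar-field perturbations

Let $L=\ell(\ell+1)$ and $m=\ell+\frac12$. The Klein–Gordon equation for a mode $e^{-i\omega t}R(r)$ of multipole $\ell$ is

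$$
(\Delta R')'=WR,\qquad W=\mu^2r^2+L-\frac{\omega^2r^4}{\Delta}.\tag{2}
$$

Equivalently, with $\Psi=rR$ and a dot denoting $d/dr_*=f\,d/dr$,

$$
\ddot\Psi=(V-\omega^2)\Psi,\qquad V=f\left(\mu^2+\frac L{r^2}+\frac{f'}r\right).\tag{3}
$$

Replacing $\Delta$ by $\Delta_0$ in (2) gives the Schwarzschild equation, whose coefficient we call $W_0$. For real $\omega$ the flux $J[R]=\Delta\,\mathrm{Im}(\bar RR')$ is constant.

A QNM behaves as $e^{-i\omega r_*}$ at the horizon and as $e^{i\Omega r_*}$, up to a power of $r$, at infinity. Here $\Omega=\sqrt{\omega^2-\mu^2}$, and $\mathrm{Re}\,\Omega$ has the sign of $\mathrm{Re}\,\omega$ [3,11]. Flux conservation excludes real modes with $\omega>\mu$. When $\omega$ approaches the interval $(0,\mu)$ from the lower half-plane, $\Omega\to-i\kappa$. We write

$$
\kappa=\sqrt{\mu^2-\omega^2},\qquad \nu=\frac{2\omega^2-\mu^2}{2\kappa},\qquad\text{so that}\quad \mu^2=2\kappa(\nu+\kappa).
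$$

The outgoing solution now grows with $r$. As usual, it is defined by analytic continuation from $\mathrm{Im}\,\Omega>0$, where it decays.

For the Schwarzschild equation, the continued solution decays along the ray $\arg r=\frac\pi2-\arg\Omega$ ([17], Ch. 7). At $\Omega=-i\kappa$ it is therefore the unique solution $S$ with

$$
S\sim e^{\kappa r}r^{-\nu-1},\qquad r\to\infty,\quad 0\le\arg r\le\pi .
$$

Let $u\sim e^{-\kappa r}r^{\nu-1}$ be the real decaying solution. Then $\Delta_0(uS'-Su')=2\kappa$. On the positive axis $\mathrm{Im}\,S$ is a multiple of $u$, and we put $v=\mathrm{Re}\,S$.

The full equation is compared with the Schwarzschild one on the real axis. The first-order systems for $(R,\Delta R')$ differ by terms that decay faster than any exponential, while their solutions grow at most exponentially. By variation of constants, each solution of (2) agrees with exactly one Schwarzschild solution up to $O(e^{-Cr})$ for all $C$, together with its derivative. We denote this relation by $\simeq$. It is analytic in the parameters, so the outgoing solution of (2) is the one that is $\simeq S$.

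Let $Y$ be the solution that is ingoing at the horizon. For $\omega>0$ it has $J[Y]<0$, so it is not a multiple of the real decaying solution. We can therefore normalize it by

$$
Y\simeq S+\frac{F}{2\kappa}\,u .\tag{4}
$$

This defines the spectral function $F(\omega,\mu)$, which is analytic near $0<\omega<\mu$. Its zeros are the QNMs, and **a quasi-resonance is a zero of $F$ with $0<\omega<\mu$**. From (4),

$$
F=\lim_{r\to\infty}(Y\Delta_0S'-S\Delta Y'),\qquad \mathrm{Im}\,F=J[S]-J[Y].\tag{5}
$$

We write $F\ge0$ to mean that $F$ is real and non-negative.

## IV. Quasi-resonances

We use two elementary Riccati comparisons on an interval $[s_0,s]$, for a constant $\gamma\ge0$:

$$
\begin{aligned}
z'\ge\gamma^2-z^2,\ \ z(s_0)\ge0\quad&\Longrightarrow\quad z(s)\ge\gamma\tanh\gamma(s-s_0),\\
z'\le\gamma^2-z^2,\ \ z\text{ finite}\quad&\Longrightarrow\quad z(s)\le\gamma+(s-s_0)^{-1}.
\end{aligned}\tag{6}
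$$

### A. The outgoing wave

Put $y=r-1=\xi^2$ and $g=r\xi$. The function $\chi=g^{1/2}S$ obeys $\chi_{\xi\xi}=4U\chi$, where

$$
U=\kappa^2y-2\kappa\nu+\frac{m^2}{1+y}-\frac{\omega^2+1/16}{y}+\frac1{4(1+y)^2}.\tag{7}
$$

Define $y_1=(2\mu+\frac12)/\kappa>2$ and $r_0=\max\{1+y_1,(\ell+1)/\kappa\}$.

**Lemma 1.** (a) *If $U(y_0)\le0$ for some $y_0\ge y_1$, then $J[S]>0$. This is the case when $\nu\ge m+\mu$.*

(b) *If $J[S]\le0$, then $v>0$ on $[r_0,\infty)$.*

*Proof.* Follow the line $\xi=\sqrt{y_0}+is$, $s\ge0$. Its image is a parabola in the upper half $r$-plane, along which $\chi$ decays like $e^{-\kappa s^2}$ up to a power of $s$. Multiplying $\chi_{ss}=-4U\chi$ by $\bar\chi$ and integrating gives

$$
\bar\chi\chi_\xi\big|_{y_0}=i\int_0^\infty\left(|\chi_s|^2-4U|\chi|^2\right)ds .\tag{8}
$$

On this line $\mathrm{Re}\,y=y_0-s^2$, and

$$
|r|^2=(1+y_0)^2+2s^2(y_0-1)+s^4\ge(1+y_0)^2,\qquad \frac1{y_0}-\mathrm{Re}\frac1y\le\frac{3s^2}{y_0^2}.
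$$

For $y_0\ge y_1$ it follows that

$$
\mathrm{Re}\,U-U(y_0)\le-s^2\left[\kappa^2-\frac{3\omega^2+3/16}{y_0^2}\right]\le0,
$$

$$
\mathrm{Im}\,U\ge\mathrm{Im}\,y\left[\kappa^2-\frac{m^2+1/4}{(1+y_0)^2}\right].
$$

(a) The imaginary part of (8) equals $2J[S]$, and it is positive if $U(y_0)\le0$. At $y_0=(m+2\mu)/\kappa\ge y_1$ we have $U(y_0)\le2\kappa(m+\mu-\nu)$, because the last two terms of (7) have a negative sum.

(b) For $r\ge r_0$ we have $\mathrm{Im}\,U>0$ on the line, so (8) gives $\mathrm{Re}(\bar\chi\chi_\xi)>0$. Write $\chi=\chi_1+i\chi_2$. By (a), $U>0$ for real $r\ge r_0$, so the decaying solution $\chi_2$ satisfies $\chi_2\partial_\xi\chi_2\le0$. Hence $\chi_1\partial_\xi\chi_1>0$, and $v$ has no zero there. It is positive at infinity. ∎

### B. The ingoing wave

For $\omega>0$ the ingoing solution has no zeros. Put $X=|Y|$ and $\Pi=\Delta X'/X$. The real part of the Riccati equation for $\Delta Y'/Y$ gives

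$$
\Pi'\ge W-\Pi^2/\Delta,\qquad\text{and}\quad W\ge W_0\ \text{ for } r>1.\tag{9}
$$

Let $\Psi\propto rY$ be normalized by $\Psi\sim e^{-i\omega r_*}$, and put $A=|\Psi|$ and $a=\dot A/A$. Then

$$
\ddot A=(V-\omega^2)A+\frac{\omega^2}{A^3},\qquad |\dot\Psi|^2=\dot A^2+\frac{\omega^2}{A^2},\qquad \Pi=r^2a-rf.\tag{10}
$$

In particular $\dot a\ge V-\omega^2-a^2$, and $A$ is convex wherever $V\ge\omega^2$.

The functions $f$, $f/r^2$ and $ff'/r$ all increase just outside the horizon. So there is a radius $r_b\in(r_h,1)$ such that $V$ increases on $(r_h,r_b]$ for all $\mu$ and $\ell$. Put $N=m+\mu$.

**Lemma 2.** (a) *If $N\to\infty$ and $\omega=o(N)$, then eventually $a(r_b)\ge0$.*

(b) *If $m\to\infty$, $\kappa=o(m)$ and $\mu^2\le3\kappa m$, then eventually $\Pi>0$ on $[4,\rho/8]$, where $\rho=m/\kappa$.*

*Proof.* (a) On the outer half of $(r_h,r_b]$ we have $V-\omega^2\ge cN^2$, so there is a single turning point $r_t<r_b$. The quantity $|\dot\Psi|^2+(\omega^2-V)A^2$ starts at $2\omega^2$ and has derivative $-\dot VA^2\le0$. Hence $|\dot\Psi|^2\le2\omega^2$ at $r_t$.

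Suppose $\dot A(r_b)<0$. By convexity $\dot A<0$ on $[r_t,r_b]$. There $|\dot\Psi|^2$ decreases, since its derivative is $2(V-\omega^2)A\dot A$. By (10), $A\ge1/\sqrt2$ and $\dot A\ge-\sqrt2\,\omega$ on this interval. Integrating the equation for $\ddot A$ gives $\dot A(r_b)\ge-\sqrt2\,\omega+cN^2>0$, a contradiction.

(b) Here $\mu=o(m)$, so (a) applies and $V>\omega^2$ on $[r_b,2]$. On $[2,\rho/8]$,

$$
V-\omega^2\ge\frac{fL-\mu^2r}{r^2}\ge\frac{m^2}{9r^2}.
$$

Thus $a\ge0$ throughout. Applying (6) on $[r/2,r]$ gives $a\ge m/(4r)$, and so $\Pi>0$. ∎

### C. Upper bound on the field mass

The next inequality is where the sign of $\delta$ enters. Put $P=\Delta_0v'/v$.

**Lemma 3.** *Suppose $F\ge0$ and $0<\omega<\mu$. Then $U>0$ for $y\ge y_1$, and*

$$
\nu<m+\mu,\qquad \mu^2<2\kappa(m+2\mu).\tag{11}
$$

*Moreover $v>0$ and $P>\Pi$ on $[r_0,\infty)$, and for every $r_1\ge r_0$,*

$$
P(r_1)-\Pi(r_1)\ge\int_{r_1}^\infty\frac{X(r)^2}{X(r_1)^2}\,\frac{P^2\,\delta}{\Delta\Delta_0}\,dr .\tag{12}
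$$

*Proof.* By (5), $J[S]=J[Y]<0$. Lemma 1 then gives the positivity of $U$ and $v$, and (11). Let $G=X^2(P-\Pi)$. From $P'=W_0-P^2/\Delta_0$ and (9),

$$
G'\le-X^2\left[\frac{(P-\Pi)^2}{\Delta}+\frac{P^2\delta}{\Delta\Delta_0}\right].
$$

By (4), $G(\infty)=\mathrm{Re}\,F\ge0$. Integration gives (12), and hence $P>\Pi$. ∎

To state the bound, let $q_0=\sqrt{x^2-2\sigma x+1}$ for $x>0$ and $0<\sigma<1$, and define

$$
\Theta_\sigma(x)=q_0-\sigma\ln\frac{x-\sigma+q_0}{\sqrt{1-\sigma^2}}-\ln\frac{1-\sigma x+q_0}{x\sqrt{1-\sigma^2}} .\tag{13}
$$

One checks that $\Theta_\sigma'=q_0/x$ and $\Theta_\sigma(\sigma)<0$. As $\sigma\to1$, $\Theta_\sigma$ tends locally uniformly to $\Theta_1(x)=\int_1^x|s-1|\,ds/s$, which equals $x-1-\ln x$ for $x\ge1$. Set

$$
\frac1{K(\sigma)}=\max_{x>0}\frac{2\Theta_\sigma(x)}{x^p}.\tag{14}
$$

The maximum is positive and is attained in a compact range of $x$, locally uniformly in $\sigma$. Thus $K$ is continuous on $(0,1]$.

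**Theorem 1.** *For each $\ell$, the masses at which $F\ge0$ for some $\omega\in(0,\mu)$ are bounded. As $\ell\to\infty$ they satisfy*

$$
\mu\le\left(\sqrt2+o(1)\right)\big(\lambda K(1)\big)^{1/2p}\,m^{1-1/2p}.\tag{15}
$$

*In particular, both statements hold for the quasi-resonant masses.*

*Proof.* Take any sequence of parameters with $F\ge0$ and $N\to\infty$. It suffices to show that $m\to\infty$ and that (15) holds along it.

*Step 1: $\kappa=o(N)$.* Otherwise pass to a subsequence with $\kappa\ge cN$. Then $r_0$ is bounded, and there is a fixed $r_2\ge r_0$ beyond which $V-\omega^2\ge\kappa^2-\mu^2/r\ge\kappa^2/2$. We claim that $a(r_3)\ge0$ at some fixed $r_3>r_2$. After passing to a further subsequence there are two cases.

If $\omega=o(N)$, then $V\ge f(r_b)\mu^2>\omega^2$ beyond $r_b$. The claim follows from Lemma 2(a) and convexity.

If $\omega\ge cN$, consider $|\dot\Psi|^2+\omega^2A^2$, whose logarithmic derivative is at most $V/\omega$. At $r_2$ it is therefore at most $2\omega^2e^{CN}$. Suppose $\dot A(r_3)<0$. Then $\dot A<0$ and $|\dot\Psi|$ decreases on $[r_2,r_3]$, so $A(r_3)\ge\omega/|\dot\Psi(r_2)|$. Using $\ddot A\ge\kappa^2A/2$, we obtain

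$$
\cosh\frac{\kappa(r_3-r_2)}{\sqrt2}\le\frac{A(r_2)}{A(r_3)}\le2e^{CN}.
$$

This is false for a large enough fixed $r_3$, which proves the claim.

By (6), $a\ge\kappa/2$ for $r\ge r_1=r_3+1$. In this range $P>\Pi\ge1$ and $X'/X\ge\kappa/2-1$. Since $W_0\le\kappa^2r^2+L$, the second part of (6) on $[r_3,r_1]$ gives $P(r_1)\le C\kappa$. Keeping only the interval $[r_1+1,r_1+2]$ in (12) yields $C\kappa\ge ce^{\kappa}$, which is impossible.

*Step 2: the bound on $\kappa$.* Step 1 and (11) give $\mu=o(N)$. Hence

$$
m\to\infty,\qquad \rho=m/\kappa\to\infty,\qquad \nu\le(1+o(1))m,\qquad \mu^2\le(2+o(1))\kappa m .\tag{16}
$$

Also $y_1=o(\rho)$ and $r_0=(1+o(1))\rho$. With $y=\rho x$, Eq. (7) gives

$$
U\ge\kappa m\left[\frac{(x-1)^2}{x}-o(1)\right]
$$

locally uniformly in $x>0$.

Put $\zeta=2\Pi/g+g_\xi/(2g)$. Inequality (9) implies $\zeta_\xi\ge4U-\zeta^2$. By Lemma 2(b), $\zeta>0$ at $r=\rho/8$. Since $U>0$ beyond that point, $\zeta$ stays non-negative. Applying (6) on short intervals of $x$ gives

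$$
\zeta\ge2\sqrt{\kappa m}\left[\frac{x-1}{\sqrt x}-o(1)\right]
$$

locally uniformly in $x>1$. Now $d\ln X/d\xi=(\Delta_0/\Delta)(\zeta-g_\xi/2g)$ and $\xi=\sqrt{\rho x}$. So for fixed $x_1>1$ and bounded $x\ge x_1$,

$$
P>\Pi\ge c\rho m,\qquad \ln\frac{X(x)}{X(x_1)}\ge m\left[\Theta_1(x)-\Theta_1(x_1)-o(1)\right].
$$

The second part of (6), started at a fixed point between $1$ and $x_1$, gives $P(x_1)\le C\rho m$.

Suppose that $\kappa^p\ge K'\lambda m^{p-1}$ along a subsequence, for some $K'>K(1)$. Then $\lambda\rho^p\le m/K'$, and the left side of (12) is $e^{o(m)}$. Let $x_*>1$ be the maximizer in (14) for $\sigma=1$, and take $x_1<x_*$. Restricting the integral to $x_*\le x\le x_*+\epsilon$ and taking logarithms gives

$$
0\ge2\Theta_1(x_*)-2\Theta_1(x_1)-\frac{(x_*+\epsilon)^p}{K'} .
$$

As $x_1\to1$ and $\epsilon\to0$, this contradicts $2\Theta_1(x_*)=x_*^p/K(1)$. Hence $\kappa^p\le(K(1)+o(1))\lambda m^{p-1}$, and (16) gives (15). ∎

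### D. Existence in every multipole $\ell\ge1$

**Theorem 2.** *If the horizon is non-extremal, every multipole $\ell\ge1$ has at least one quasi-resonance.*

*Proof.* We follow the phase of $F$ around a loop. The horizon is now a regular singular point, so the ingoing solution is analytic in $(\omega,\mu^2)$ up to $\omega=0$ and $\mu=0$. At $\omega=0$ it is positive and increasing. Thus the normalization (4) remains possible, and $F$ is analytic up to $\omega=0$ for $\mu>0$. Let $Y_0$ and $F_0$ be the corresponding Schwarzschild quantities.

*Step 1: on the edge $\omega=0$,*

$$
F\ge0\quad\Longrightarrow\quad\partial_\mu\mathrm{Im}\,F>0.\tag{17}
$$

Here $W=W_0$, so $(Y_0\Delta Y'-Y\Delta_0Y_0')'=\delta\,Y_0'Y'$. Integrating from $r=1$ gives

$$
F_0-F=(Y_0\Delta Y')\big|_{r=1}+\int_1^\infty\delta\,Y_0'Y'\,dr>0 .
$$

Thus $\mathrm{Im}\,F=\mathrm{Im}\,F_0$, and $F\ge0$ forces $F_0>0$. It remains to show that $\partial_\mu\arg F_0>0$.

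The Wronskian $F_0=\Delta_0(Y_0S'-SY_0')$ can be evaluated at $r=0$, by continuing through the upper half-plane. The solution $Y_0$ is analytic at $r=1$ and real on $(0,1)$. As $r\to0^+$ it behaves as $-\alpha\ln r+\beta$, with $(\alpha,\beta)\ne(0,0)$.

On the negative axis, $e^{i\pi(\nu+1)}S$ is real and decays at $-\infty$. Since $\Delta_0$ and $W_0$ are positive there, it is positive and increases towards $r=0$. It is therefore a positive multiple of a solution $w$ with $w=-\ln|r|+b+o(1)$. After continuation to $r>0$, $w=-\ln r+b+i\pi+o(1)$. With $\nu=-\mu/2$ we find

$$
F_0=(\text{positive})\times e^{i\pi\mu/2}Z,\qquad Z=\alpha b-\beta+i\pi\alpha\neq0 .
$$

Let $\partial=\partial/\partial\mu^2$. Every family of solutions obeys $[\Delta_0(R\,\partial R'-R'\,\partial R)]'=r^2R^2$. Integrating over $(0,1)$ and over $(-\infty,0)$ gives

$$
\alpha\,\partial\beta-\beta\,\partial\alpha=\int_0^1r^2Y_0^2\,dr>0,\qquad -\partial b=\int_{-\infty}^0r^2w^2\,dr>0 .
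$$

Hence $\mathrm{Im}(\bar Z\,\partial Z)=\pi(\alpha\,\partial\beta-\beta\,\partial\alpha-\alpha^2\partial b)>0$, which proves (17).

*Step 2: as $\kappa\to0$, uniformly for $\omega\ge0$ and $\nu\le\ell+\frac34$,*

$$
(2\kappa)^{-2\nu-1}F=e^{i\pi(\ell+1-\nu)}\,\frac{\Gamma(\ell+1-\nu)}{\Gamma(\ell+1+\nu)}+o(1),\tag{18}
$$

*and the same holds for $F_0$.*

Here $\mu^2=O(\kappa)$. Put $z=2\kappa r$. For $|z|$ bounded below, $\Delta_0^{1/2}S$ solves a Schrödinger equation with potential $\frac14-\nu/z+(L+O(\kappa))/z^2$. The perturbation is integrable, and $\delta$ is negligible on the real axis because $r\to\infty$. So the solutions normalized at infinity converge to Coulomb solutions. In terms of the Whittaker functions $\mathcal W$ and $\mathcal M$ [19],

$$
(2\kappa)^{-\nu-1}S\to e^{-i\pi\nu}z^{-1}\mathcal W_{-\nu,m}(e^{-i\pi}z).
$$

As $z\to0$, this limit behaves as $e^{i\pi(\ell-\nu)}z^{-\ell-1}\,\Gamma(2\ell+1)/\Gamma(\ell+1+\nu)$.

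For the ingoing solution, $\Pi(2)$ tends to its value at $\omega=\mu=0$, which is positive because $L>0$. For $r\ge2$ we have $W\ge L-2\omega^2r$, which is positive up to some fixed $z_0>0$. By (9), $|Y|$ increases up to $z_0$. Every limit of the suitably rescaled $Y$ is thus bounded at $z=0$, and is a multiple of $z^{-1}\mathcal M_{\nu,m}(z)$.

The latter function behaves as $z^\ell$ at zero, and as $e^{z/2}z^{-\nu-1}\,\Gamma(2\ell+2)/\Gamma(\ell+1-\nu)$ at infinity. This coefficient is nonzero and fixes the normalization of $Y$. Evaluating the Wronskian at $z=0$ gives (18).

*Step 3: the loop.* Consider the convex region

$$
\mathcal D=\{(\kappa,\omega):\ \kappa\ge\kappa_0,\ \omega\ge\omega_0,\ \kappa^2+\omega^2\le\mu_1^2\}.
$$

We choose $\kappa_0$ small, then $\mu_1$ large and above the bound of Theorem 1, and then $\omega_0>0$ small. Suppose that $F$ has no zero in $\mathcal D$, and let $\theta=\arg F$ be a continuous phase.

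On the part of the side $\kappa=\kappa_0$ where $\nu\ge\ell+\frac34$, we have $\nu\ge m+\mu$. There $\mathrm{Im}\,F>0$ by Lemma 1(a) and (5), and we choose $\theta\in(0,\pi)$. On the arc $\mu=\mu_1$, $F$ avoids $[0,\infty)$, so $\theta\in(0,2\pi)$ on the whole arc.

On the rest of the side $\kappa=\kappa_0$, Eq. (18) gives $\theta=\pi(\ell+1-\nu)+o(1)$. At $\omega=0$ we have $\nu=-\kappa_0/2$, so $\theta>2\pi$ there if $\ell\ge2$. If $\ell=1$, then $\theta$ is close to $2\pi$. In this case $\arg F_0$ increases strictly from its limit $2\pi$ at $\mu=0$, so $\mathrm{Im}\,F=\mathrm{Im}\,F_0>0$ and again $\theta>2\pi$. By continuity, $\theta>2\pi$ at the corner $(\kappa_0,\omega_0)$.

By compactness, (17) also holds along the side $\omega=\omega_0$. So $\theta$ cannot decrease through $2\pi$ as $\mu$ grows along this side. It therefore reaches the arc with $\theta>2\pi$, a contradiction. ∎

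### E. Large multipoles

**Theorem 3.** *Fix $0<\sigma_1<\sigma_2<1$. For all large $\ell$, and for every odd integer $j$ with $\sigma=1-j/m\in[\sigma_1,\sigma_2]$, there is a quasi-resonance with*

$$
\kappa^p=(K(\sigma)+o(1))\,\lambda m^{p-1},\qquad \mu=\left(\sqrt{2\sigma}+o(1)\right)\big(\lambda K(\sigma)\big)^{1/2p}m^{1-1/2p},\tag{19}
$$

*uniformly in $j$. Different $j$ give different pairs $(\omega,\mu)$. The extremal hole is included.*

*Proof.* Enlarge $[\sigma_1,\sigma_2]$ slightly inside $(0,1)$, keeping the notation. We use the parameters $k$ and $\sigma$ defined by

$$
\kappa=k(\lambda m^{p-1})^{1/p},\qquad \nu=\sigma m .
$$

They range over a rectangle $[k_1,k_2]\times[\sigma_1,\sigma_2]$ with $0<k_1^p<K(\sigma)<k_2^p$. All estimates are uniform on it. With $\rho=m/\kappa$ we have $\lambda\rho^p=m/k^p$, and Lemma 2(b) applies.

Put $y=\rho x$ and $t=\ln x$. By (7), the Schwarzschild equation for $\phi=r^{1/2}R$ is $\phi_{tt}=m^2q^2\phi$, where

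$$
q^2=x^2-2\sigma x+1-\frac1{1+\rho x}-\frac{\omega^2}{m^2}+\frac{\rho x}{4m^2(1+\rho x)^2}.
$$

For $|x|$ bounded below, $q^2-q_0^2\to0$ uniformly, together with its $t$-derivatives. The full equation for $(\Delta/y)^{1/2}R$ has an additional potential $h$. For real $x$ bounded below, (H2) gives $h=O(e^{-cmx^p})$.

We use the following theorem ([17], Ch. 6, Theorems 2.1 and 11.1). Suppose that $q\neq0$ and $\mathrm{Re}\int q\,dt$ is monotone along a path, and that

$$
\int\left|q^{-1/2}(q^{-1/2})_{tt}-h/q\right||dt|\le C .
$$

Then $\phi_{tt}=(m^2q^2+h)\phi$ has solutions $q^{-1/2}e^{\pm m\int q\,dt}(1+\varepsilon)$, with $\varepsilon$ and $\varepsilon_t/(mq)$ of order $1/m$. Moreover $\varepsilon\to0$ at the end of the path where the solution is recessive. The integral condition holds on all the paths below, because $q\sim e^t$ at infinity.

Let $x_0'=\min\{\sigma_1,\frac1{10}\}$ and $x_0=e^{-\pi}x_0'$. Multiply $S$ and $Y$ by one positive constant so that $r^{1/2}S\sim x^{-1/2}e^{m(x-\sigma\ln x)}$. On the positive axis let $I=\int q\,dt$, normalized by $I=x-\sigma\ln x+o(1)$ at infinity.

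*Step 1: the ingoing solution.* On $x\ge x_0/2$, expand $Y$ in the growing and decaying real solutions given by the theorem. By Lemma 2(b), $\Pi>0$ at $x_0/2$. The decaying component is therefore at most twice the growing one there, and it is exponentially smaller for $x\ge x_0$. Hence, uniformly for $x\ge x_0$,

$$
Y=(rq)^{-1/2}e^{mI}(1+o(1)),\qquad Y'=\frac{mq}{y}\,Y\,(1+o(1)).\tag{20}
$$

*Step 2: the outgoing solution.* Follow the negative axis from $-\infty$ to $-x_0'$, and then the spiral $x=x_0'e^{i\pi-(1+i)s}$, $0\le s\le\pi$, which ends at $x_0$. Let $\hat q\sim x$ be the branch of $q$ on this path. Let $\hat I=\int\hat q\,dt$, again normalized by $x-\sigma\ln x+o(1)$.

The branch $\hat q$ is negative on the axis and close to $-1$ on the spiral. So $\mathrm{Re}\,\hat I$ increases along the path, and $\hat q=-q$ at $x_0$. At that point,

$$
S=(r\hat q)^{-1/2}e^{m\hat I}(1+o(1)),\qquad S'=-\frac{mq}{y}\,S\,(1+o(1)).\tag{21}
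$$

As $m\to\infty$, $I$ tends to (13) plus a real constant. Likewise $\hat I$ tends to the same expression, with the same constant, in which $q_0$ is replaced by its branch $\hat q_0$ on the path.

Along the path, $x-\sigma+\hat q_0$ starts and ends with argument $\pi$. The other argument of a logarithm is

$$
\frac{1-\sigma x+\hat q_0}{x}=-\frac{(1-\sigma^2)\,x}{1-\sigma x-\hat q_0}.
$$

It is positive on the negative axis and ends with argument $-\pi$. Using

$$
(x-\sigma)^2-q_0^2=\frac{(1-\sigma x)^2-q_0^2}{x^2}=-(1-\sigma^2),
$$

we obtain

$$
I(x_0)+\hat I(x_0)-2I(x)\to i\pi(1-\sigma)-2\Theta_\sigma(x).\tag{22}
$$

*Step 3: the spectral function.* By (2) and (5), up to a positive factor,

$$
-F=T_0+\int_{x\ge x_0}\delta\left[S'Y'+\frac{\omega^2r^4}{\Delta\Delta_0}SY\right]dr,\qquad T_0=(S\Delta Y'-Y\Delta_0S')\big|_{x_0}.
$$

Equations (20) and (21) give $T_0=-2im\,e^{m(I+\hat I)(x_0)}(1+o(1))$.

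Write $S=c_+S_++c_-S_-$, where $S_\pm=(rq)^{-1/2}e^{\pm mI}(1+o(1))$ are the real Schwarzschild solutions given by the theorem. The normalization at infinity gives $c_+=1+o(1)$, and (21) gives $c_-=O(T_0/m)$.

In the $c_-$ part of the integral the exponentials cancel, and $\delta\le e^{-cmx^p}$. This part is therefore $o(T_0)$, and we add it to $T_0$ to form $T=T_0(1+o(1))$.

Call the $c_+$ part $B$. By (20), its integrand is a positive function times $1+o(1)$. So $\arg B=o(1)$, and Laplace's estimate with (H2) gives

$$
\frac1m\ln|B|=\max_{x\ge x_0}\left[2I(x)-\frac{x^p}{k^p}\right]+o(1).
$$

Thus $-F=T+B$, where $T$ and $B$ are continuous and nonzero on the rectangle. By (22), a continuous branch of $H=\ln(T/B)$ satisfies

$$
\frac Hm\to i\pi(1-\sigma)-\max_{x\ge x_0}\left[2\Theta_\sigma(x)-\frac{x^p}{k^p}\right]\tag{23}
$$

uniformly.

*Step 4: the zeros.* We have $F=0$ exactly when $H=i\pi j$ with $j$ odd. Since $\Theta_\sigma<0$ for $x\le x_0$, definition (14) shows that the maximum in (23) has the sign of $k^p-K(\sigma)$. So $\mathrm{Re}\,H$ has opposite signs on the sides $k=k_1$ and $k=k_2$. For $j$ in the original range, $\mathrm{Im}\,H-\pi j$ has opposite signs on the other two sides.

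By the Poincaré–Miranda theorem [20], a continuous map of a rectangle into the plane with these boundary signs has a zero. Hence $H=i\pi j$ at some point, and different $j$ give different points. At such a point (23) forces $\sigma=1-j/m+o(1)$ and $k^p=K(\sigma)+o(1)$. Finally $\mu^2=2\kappa(\sigma m+\kappa)$ gives (19). ∎

Letting $\sigma_1\to0$ and $\sigma_2\to1$, we obtain at least $(\frac12-o(1))\ell$ quasi-resonances. Since $K$ is continuous at $\sigma=1$, the bound (15) is attained. The supremum of the quasi-resonant masses is therefore

$$
\mu_{\max}(\ell)=\left(\sqrt2+o(1)\right)\big(\lambda K(1)\big)^{1/2p}\,m^{1-1/2p}.\tag{24}
$$

For $p=3$, the maximizer $x_*$ solves $2(x-1)=3\ln x$, which gives

$$
x_*\approx2.1440,\qquad K(1)=\frac{3x_*^3}{2(x_*-1)}\approx12.92,\qquad \sqrt2\,K(1)^{1/6}\approx2.166 .
$$

Restoring $M$ yields (1). For the noncommutative black hole the exponent is $3/4$.

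### F. Relation to damped modes and to the WKB estimate

Both existence proofs also produce arbitrarily long-lived damped modes. Fix $\ell$ and replace $\omega$ by $\omega-i\epsilon$. On the compact parameter regions used above, this changes $F$ by a $C^1$-small amount.

The boundary conditions in Step 3 of Theorem 2 survive such a change. In Theorem 3 the change can be absorbed into $T$. So for every small $\epsilon>0$ there is a field mass with a QNM having $\mathrm{Im}\,\omega=-\epsilon$. These modes accumulate at quasi-resonances as $\epsilon\to0$.

At large $\ell$ the potential (3) loses its peak at a mass proportional to $\ell$. By (24), $\mu_{\max}/\ell\to0$. Hence at large $\ell$ the Dymnikova hole has no quasi-resonance near that mass, and all its quasi-resonances occur while the barrier is still high.

This does not contradict the Schwarzschild estimate of [7], because our proof needs $\delta>0$. Nor does it contradict the tables of [11]. For $l_{cr}=1.137M$, the leading term of (1) falls below $\ell/\sqrt{12}$ only at $\ell$ of order $10^4$, so (1) should not be applied to low multipoles.

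## V. Conclusions

The quasi-resonances suggested in [11] exist in every multipole $\ell\ge1$ of the non-extremal Dymnikova black hole. In each multipole they are confined to a bounded range of field masses. At large $\ell$ the upper end of this range is given by (1). The exponent $5/6=1-1/(2p)$ records how fast the mass function approaches its limit, and the coefficient determines $l_{cr}$. Thus the quasi-resonances probe the far tail of the regular core, which the WKB expansion about the peak does not see.

Several questions remain open. We have not proved existence for $\ell=0$, or for low multipoles of the extremal hole, although Theorem 1 applies in both cases. The bound at fixed $\ell$ comes without a numerical value. We have not determined which massless overtone continues to a given quasi-resonance. The late-time tails and grey-body factors studied in [11] are not addressed here.
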